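\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathbf d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Type II sums and a polytope of directions]{Moments of zeta and Type II sums: a polytope of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey and Keating recovered the terms of the conjectured formula for the moments of zeta from Type II sums, after replacing shifted divisor sums by their expected values and interpreting a divergent sum over rational directions. We evaluate Type II sums themselves, unconditionally. For every $k$, and Dirichlet polynomials of length up to any power of $T$, the directions in an explicit polytope contribute the whole conjectured formula to leading order, with no term counted twice. For $k\ge3$ we disprove the Conrey--Keating conjecture when the directions are instead truncated by size. For separated shifts we obtain all lower order terms with a power saving.
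\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the arithmetic origin of the conjectures of [KS] and [CFKRS] for the moments of the Riemann zeta-function. Following an idea of Bogomolny and Keating [BK], Conrey and Keating [CK] proposed that the higher ``swap'' terms of the recipe of [CFKRS] come from Type II sums. These are convolutions of $\ell$ shifted divisor sums, one for each of $\ell$ fractions $M_j/N_j$. Their main results [CK, Theorems 1 and 3] identify the delta-method prediction for these sums with terms of the recipe. The sum over the fractions diverges, and is given a value through its Euler product.

Baluyot and Conrey [BC] refined this heuristic. They too assume the delta-method prediction, together with the independence of its error terms. Hamieh and Ng [HN] treated $\ell=1$ rigorously under an additive divisor conjecture, and Bettin and Conrey [BeC] deduced the formula for long polynomials from the moment conjecture. Walsh [W] has recently proved the leading asymptotic in the additive divisor problem for each fixed shift, but his logarithmic saving is too small for these applications.

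Our purpose is to prove asymptotic formulae for the Type II sums themselves, with no hypothesis. It then matters which fractions are kept. We show that the obvious choices are wrong, and we give a choice that produces all the swap terms at once. We do not estimate the remaining part of the mean square, so we do not prove the moment conjecture.

\section{Shifted moments}

Fix $k\ge2$, $C\ge k+1$ and $0<\epsilon<1/(4k)$. Let $L=\log T$ and $2\le X\le T^C$. Let $A=\{\alpha_1,\dots,\alpha_k\}$ and $B=\{\beta_1,\dots,\beta_k\}$ be multisets of shifts, with real parts in $[-C/L,C/L]$. We call the shifts \emph{small} if their moduli are at most $C/L$. We write
\[
\prod_{\alpha\in A}\zeta(s+\alpha)=\sum_{n\ge1}\frac{\tau_A(n)}{n^s},\qquad A_s=\{\alpha+s:\alpha\in A\},\qquad A^-=\{-\alpha:\alpha\in A\}.
\]
Let $\psi\ge0$ be smooth and supported in $[1,2]$, with integral $1$. As in [BC] we truncate smoothly, by a function $\Upsilon$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We put $\hat f(y)=\int f(u)e(-uy)\,du$ and denote Mellin transforms by a tilde. The mean value to be studied is
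\begin{align}
I_{A,B}(T;X)&=\frac1T\int\psi\Big(\frac tT\Big)\sum_{m,n}\frac{\tau_A(m)\tau_B(n)}{m^{1/2+it}n^{1/2-it}}\Upsilon\Big(\frac mX\Big)\Upsilon\Big(\frac nX\Big)\,dt\notag\\
&=\sum_{m,n}\frac{\tau_A(m)\tau_B(n)}{\sqrt{mn}}\Upsilon\Big(\frac mX\Big)\Upsilon\Big(\frac nX\Big)\hat\psi\Big(\frac T{2\pi}\log\frac mn\Big).\label{eq:I}
\end{align}

For $U\subset A$ and $V\subset B$ with $|U|=|V|$, put $t_0=t/2\pi$ and
\[
A'=(A\setminus U)_s\cup V^-,\quad B'=(B\setminus V)\cup(U_s)^-,\quad
\Gamma_{U,V}=t_0^{-\sum_{\alpha\in U}(\alpha+s)-\sum_{\beta\in V}\beta}.
\]
Let $\cB(A,B)=\sum_n\tau_A(n)\tau_B(n)/n$, continued analytically as in Section 5, and let $\cZ_{U,V}=\Gamma_{U,V}\cB(A',B')$. With the abbreviation
\[
\langle f\rangle=\frac1T\int\psi\Big(\frac tT\Big)\frac1{2\pi i}\int_{(4C/L)}\widetilde{\Upsilon^2}(s)X^sf(s,t)\,ds\,dt,
\]
the prediction of the recipe for $I_{A,B}(T;X)$ is
\[
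\cR_{A,B}(T;X)=\Big\langle\sum_{|U|=|V|}\cZ_{U,V}\Big\rangle.
\]
The terms have simple poles where two elements of $A$, or two of $B$, coincide. These cancel in the sum by symmetry.

We say that a quantity is \emph{negligible} if it is $O(T^{-D})$ for every $D$, and $\delta$ denotes an arbitrarily small positive number. Implied constants may depend on all fixed parameters, except that those in $O(\epsilon)$ and $O(\epsilon L^{k^2})$ do not depend on $\epsilon$.

To bound a function that is holomorphic in the shifts, we may assume that the elements of $A\cup B^-$ are $\gg1/L$ apart. Indeed, add $z,2z,\dots,2kz$ to them and apply the maximum principle on a small circle $|z|\asymp1/L$ that stays $\gg1/L$ away from the coincidences. We call this \emph{spacing the shifts}.

\section{Type II convolution sums}

Partition $A$ and $B$ into non-empty parts $A_1,\dots,A_\ell$ and $B_1,\dots,B_\ell$. A \emph{direction} is a tuple $\dd=(M_j,N_j)_{j\le\ell}$ of positive integers with
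\[
(M_j,N_j)=1,\qquad M_1\cdots M_\ell=N_1\cdots N_\ell=:q.
\]
Fix a smooth even function $0\le\phi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$, and let $Y=T^{1-\epsilon}$. The part of \eqref{eq:I} in which each $m_j/n_j$ is close to $M_j/N_j$ is
\begin{align*}
\cO(\dd)=\sum_{\substack{m_1,\dots,m_\ell\\ n_1,\dots,n_\ell}}&\frac{\Upsilon(m/X)\Upsilon(n/X)}{\sqrt{mn}}\,\hat\psi\Big(\frac T{2\pi}\log\frac mn\Big)\\
&\times\prod_{j=1}^\ell\tau_{A_j}(m_j)\tau_{B_j}(n_j)\,\phi\Big(Y\log\frac{m_jN_j}{n_jM_j}\Big),
\end{align*}
where $m=m_1\cdots m_\ell$ and $n=n_1\cdots n_\ell$. Put $h_j=m_jN_j-n_jM_j$. For $J\subset\{1,\dots,\ell\}$, let $\cO_J(\dd)$ consist of the terms with $h_j\ne0$ exactly for $j\in J$.

In [CK] the sum runs over all directions and has no factor $\phi$. For $\ell\ge2$ it diverges: take all $m_j=n_j=1$, $M_1=N_2=r+1$ and $N_1=M_2=r$, and let $r\to\infty$. We therefore restrict to \emph{admissible} directions, namely those with
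\begin{equation}\label{eq:adm}
M_j^{|A_j|}N_j^{|B_j|}\le T^{1-(|A_j|+|B_j|+1)\epsilon}\qquad(1\le j\le\ell).
\end{equation}
The logarithms of two distinct fractions $M/N$ with $MN\le T^{1-3\epsilon}$ differ by at least $\frac12T^{3\epsilon-1}>2/Y$. Hence each tuple $(m_j,n_j)$ occurs in at most one admissible direction, and a sum of the $\cO(\dd)$ over such directions is a genuine part of \eqref{eq:I}.

\subsection{The whole recipe}
Take $\ell=k$, $A_j=\{\alpha_j\}$ and $B_j=\{\beta_j\}$. Then \eqref{eq:adm} reads $M_jN_j\le T^{1-3\epsilon}$.

A \emph{path} is a sequence of points of $\mathbb Z^2$ with steps $(1,0)$ and $(0,1)$. For $c\in\mathbb Z$, a \emph{Dyck path at $c$} is a path from $(c-k+1,c)$ to $(c,c+k-1)$ on which $j-i\le k-1$. For a non-negative $k\times k$ matrix $x$, with indices read modulo $k$, let
\[
H(x)=\max_\pi\sum_{(i,j)\in\pi}x_{ij},\qquad \omega_j(x)=1-\sum_{i\ne j}(x_{ij}+x_{ji}),
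\]
where $\pi$ runs over the Dyck paths at all $c$. A \emph{region} is a Jordan measurable set of non-negative matrices with zero diagonal on which all $\omega_j\ge0$. To a direction we attach the matrix $x(\dd)$ with entries $\log\gcd(M_i,N_j)/L$. We write $\cO(\Omega)$ and $\cO_J(\Omega)$ for the sums of $\cO(\dd)$ and $\cO_J(\dd)$ over the admissible directions with $x(\dd)\in\Omega$.

Let $\Omega^*$ be the region defined by $H(x)\le1$. Thus $x(\dd)\in\Omega^*$ means that
\begin{equation}\label{eq:dyck}
\prod_{(i,j)\in\pi}\gcd(M_i,N_j)\le T\qquad\text{for every Dyck path }\pi.
\end{equation}

\begin{theorem}
For $T\ge T_0(\epsilon)$ we have
\[
\cO(\Omega^*)=\cR_{A,B}(T;X)+O(\epsilon L^{k^2}),
\]
uniformly for small shifts and $2\le X\le T^C$.
\end{theorem}

Thus the error is $o(L^{k^2})$ if $\epsilon\to0$ sufficiently slowly. For zero shifts and $X\ge T^k$ we then obtain the constant of [KS]:
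\[
\cO(\Omega^*)\sim\mathfrak a_kL^{k^2}\prod_{j=0}^{k-1}\frac{j!}{(j+k)!},\qquad
\mathfrak a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{e\ge0}\frac{d_k(p^e)^2}{p^e}.
\]

\subsection{Lower order terms}
Now let $\ell$ be arbitrary. Call the partition \emph{simple} if $\min(|A_j|,|B_j|)=1$ for each $j$. Let $\sum^J$ denote the sum over those $U,V$ that contain one element of $A_j$, respectively $B_j$, for each $j\in J$, and nothing else. Every $\ell$-swap term with $\ell\ge2$ occurs for a simple partition: put the unswapped elements of $A$ in $A_1$ and those of $B$ in $B_2$.

Let $A_j'$ and $B_j'$ be the parts of $A'$ and $B'$ that come from the pair $A_j,B_j$, and put
\begin{equation}\label{eq:Bz}
\cB_z=\sum_{m_1\cdots m_\ell=n_1\cdots n_\ell}\ \prod_{j=1}^\ell\frac{\tau_{A_j'}(m_j)\tau_{B_j'}(n_j)}{m_j}\Big(\frac{(m_j,n_j)}{m_j}\Big)^z,
\end{equation}
continued analytically. Note that $\cB_0=\cB(A',B')$.

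\begin{theorem}
Suppose that the partition is simple, that $T^\epsilon\le Q\le T^{1/k-3\epsilon}$, and that the shifts have imaginary parts $O(T^{\epsilon/(2k^2)})$. Then for every $J$,
\[
\sum_\dd\Upsilon\Big(\frac qQ\Big)\cO_J(\dd)=\Big\langle\frac1{2\pi i}\int_{(1)}\tilde\Upsilon(z)Q^z\sum\nolimits^J\Gamma_{U,V}\cB_z\,dz\Big\rangle+O(T^{-\epsilon/10}).
\]
If moreover the $\ell$ sets $A_j\cup B_j^-$ are at mutual distance at least $T^{\epsilon'}$ for a fixed $\epsilon'>0$, then
\[
\sum_\dd\Upsilon\Big(\frac qQ\Big)\cO_J(\dd)=\Big\langle\sum\nolimits^J\cZ_{U,V}\Big\rangle+O(T^{-\epsilon/10}).
\]
\end{theorem}

The last main term is the smoothed form of the right side of [CK, Theorems 1 and 3]. The left side is now the arithmetic sum rather than a prediction for it.

\subsection{Other truncations}
For $\ell=k$, Conjecture 1 of [CK] says that $I_{A,B}(T;X)$ is, up to a power saving, the average of $\sum_\dd\cO(\dd)$ over the $k!$ pairings of $A$ with $B$. Conjecture 1.3 of [BC] says that the terms with all $h_j\ne0$ give the $k$-swap term. Once the sums are made finite as above, both statements fail at leading order.

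\begin{theorem}
Let $\ell=k$.

{\rm(a)} Let $k\ge3$, $X=T^{k+1/2}$ and $0<\theta\le1$. Keep either the admissible directions with all $M_jN_j\le T^\theta$, or those with all $M_j,N_j\le T^{\theta/2}$. Let $\cO^\theta$ be the average of $\sum_\dd\cO(\dd)$ over the pairings. There are $a_j,b_j\in i\mathbb R$ and $c_0>0$ such that, for the shifts $a_j/L$, $b_j/L$ and every sufficiently small $\epsilon$,
\[
\limsup_{T\to\infty}L^{-k^2}\,|I_{A,B}(T;X)-\cO^\theta|\ge c_0.
\]

{\rm(b)} Let $k\ge2$, let the shifts be zero and let $J=\{1,\dots,k\}$. There is no region $\Omega$ and constant $w$ such that $w\,\cO_J(\Omega)=\langle\cZ_{A,B}\rangle+O(\epsilon L^{k^2})$, for all small $\epsilon$ and $T\ge T_0(\epsilon)$, at both $X=T^k$ and $X=T^{k+1/2}$.
\end{theorem}

Part (a) concerns the true mean value, and its proof does not assume the recipe.

\section{Poles}

We first treat a single pair, which we denote by $A,B$ until the end of the proof of Lemma 1. For $(M,N)=1$ and $T\le t\le2T$ put
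\begin{gather*}
G=\sum_{m,n}\frac{\tau_A(m)\tau_B(n)}{\sqrt{mn}}\Big(\frac{nM}{mN}\Big)^{it}\phi\Big(Y\log\frac{nM}{mN}\Big),\\
\cB(A,B;M,N)=\sum_{\kappa\ge1}\frac{\tau_A(\kappa M)\tau_B(\kappa N)}\kappa.
\end{gather*}
The terms of $G$ with $mN=nM$ add up to $\cB(A,B;M,N)/\sqrt{MN}$. If $B=\{\beta\}$, then $\cB(A,B;M,N)$ equals
\[
N^{-\beta}\prod_{\alpha\in A}\zeta(1+\alpha+\beta)\prod_{p^e\|M}\Big(\prod_{\alpha\in A}(1-p^{-1-\alpha-\beta})\sum_{r\ge0}\frac{\tau_A(p^{e+r})}{p^{r(1+\beta)}}\Big).
\]
This gives the continuation. For real parts $O(1/L)$ it also gives
\begin{equation}\label{eq:Bbound}
\cB(A,B;M,N)\ll(MN)^\delta\prod_{\alpha\in A,\,\beta\in B}|\zeta(1+\alpha+\beta)|,
\end{equation}
and likewise if $|A|=1$.

The next lemma is a case of the twisted recipe of [HY]. Its proof is the classical reduction to a divisor sum with an additive twist.

\begin{lemma}
Let $\min(|A|,|B|)=1$, let $M,N$ satisfy \eqref{eq:adm}, and let the shifts have imaginary parts $O(T^{\epsilon/2})$. There is an entire function $G^*$ of the shifts with the following properties. It is $\ll T^{O(1)}$ for bounded real parts, and $G-G^*$ is negligible for real parts in $[1,3]$. For real parts $O(1/L)$,
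\begin{align*}
\sqrt{MN}\,G^*={}&\cB(A,B;M,N)+O(T^{-\epsilon/3})\\
&+\sum_{\alpha\in A,\,\beta\in B}t_0^{-\alpha-\beta}\cB\big((A\setminus\{\alpha\})\cup\{-\beta\},(B\setminus\{\beta\})\cup\{-\alpha\};M,N\big),
\end{align*}
and this is $\ll T^\delta$.
\end{lemma}

\begin{proof}
Complex conjugation replaces $(A,B,M,N)$ by $(\bar B,\bar A,N,M)$, so we may assume that $B=\{\beta\}$. Let
\[
g(u)=(1+u)^{-1/2-\beta}e^{it(\log(1+u)-u)}\phi(Y\log(1+u)).
\]
This is supported in $|u|\le2/Y$, and $g(0)=1$. Since $Y\ge T^{1/2}$, we have $g^{(r)}\ll Y^r$. Therefore
\begin{equation}\label{eq:ghat}
\hat g^{(r)}(y)\ll Y^{-1-r}(1+|y|/Y)^{-D}
\end{equation}
for all $r$ and $D$. With $y=mN/M$, Poisson summation gives
\[
\sum_nn^{-1/2-\beta}(n/y)^{it}\phi(Y\log(n/y))=y^{1/2-\beta}\sum_{\nu\in\mathbb Z}e(-\nu y)\,\hat g(\nu y-t_0).
\]
Multiply by $\tau_A(m)/\sqrt m$, sum over $m$, and collect the terms with $m\nu=r$. For real parts in $[1,3]$, the terms with $|\nu y-t_0|\gg T$, including all those with $\nu\le0$, are negligible in total by \eqref{eq:ghat}. So we may take the finite sum
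\[
G^*=\Big(\frac NM\Big)^{1/2-\beta}\sum_{r\ge1}\tau_F(r)\,e\Big(-\frac{rN}M\Big)K\Big(\frac{rN}M\Big),
\]
where $F=A_\beta\cup\{0\}$ and $K(y)=\phi(\log(y/t_0))\,\hat g(y-t_0)$.

Now let the real parts be $O(1/L)$. By Mellin inversion,
\[
G^*=\Big(\frac NM\Big)^{1/2-\beta}\frac1{2\pi i}\int_{(2)}\tilde K(w)\Big(\frac MN\Big)^w\mathcal D(w)\,dw.
\]
Here, in terms of Hurwitz zeta-functions,
\[
\mathcal D(w)=\sum_{\substack{1\le c_\gamma\le M\\(\gamma\in F)}}e\Big(-\frac NM\prod_\gamma c_\gamma\Big)\prod_{\gamma\in F}M^{-w-\gamma}\zeta\Big(w+\gamma,\frac{c_\gamma}M\Big).
\]
Integration by parts and \eqref{eq:ghat} give $\tilde K(w)\ll T^{\Re w-1}(1+|w|/T^\epsilon)^{-D'}$ for every $D'$. On the line $\Re w=-D$ each Hurwitz function is $\ll(|w|+T^\epsilon)^{D+1}$. By \eqref{eq:adm}, this line contributes
\[
\ll T^{O(1)}\big(M^{|A|}NT^{(|A|+1)\epsilon-1}\big)^D\le T^{O(1)-\epsilon D},
\]
with the exponent $O(1)$ independent of $D$. So only the residues matter.

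Suppose that the elements of $F$ are $\gg1/L$ apart. The factor indexed by $\gamma$ has residue $1/M$ at $w=1-\gamma$. The sum over $c_\gamma$ then forces $M$ to divide the product of the other variables. Hence the residue of $\mathcal D$ is the continuation of $\sum_\kappa\tau_{F\setminus\{\gamma\}}(\kappa M)(\kappa M)^{-w}$ to $w=1-\gamma$. It follows that $\gamma=0$ contributes $\tilde K(1)\cB(A,B;M,N)$ to $\sqrt{MN}\,G^*$, and $\gamma=\alpha+\beta$ contributes
\[
\tilde K(1-\alpha-\beta)\,\cB\big((A\setminus\{\alpha\})\cup\{-\beta\},\{-\alpha\};M,N\big).
\]
The function $\phi(\log(y/t_0))y^{-\gamma}$ has derivative $\ll T^{\epsilon/2-1}$. Also $\int\hat g=1$ and $\int|y\hat g(y)|\,dy\ll Y$. Thus $\tilde K(1-\gamma)=t_0^{-\gamma}+O(T^{-\epsilon/2})$, and the formula follows from \eqref{eq:Bbound}.

The stated main term is the sum of the residues with $t_0^{w-1}$ in place of $\tilde K(w)$. It is therefore holomorphic in the shifts, and the general case follows by spacing them.
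\end{proof}

\begin{lemma}
For a simple partition, an admissible direction, and shifts with imaginary parts $O(T^{\epsilon/2})$, we have
\[
\cO_J(\dd)=\frac1q\Big\langle\sum\nolimits^J\Gamma_{U,V}\prod_{j=1}^\ell\cB(A_j',B_j';M_j,N_j)\Big\rangle+O\Big(\frac{T^{-\epsilon/4}}q\Big).
\]
\end{lemma}

\begin{proof}
The main term is holomorphic, by symmetry within each $A_j$ and $B_j$, so we may space the shifts. Since $\prod M_j=\prod N_j$, we have $n/m=\prod_jn_jM_j/(m_jN_j)$. Mellin inversion therefore gives the exact formula
\[
\cO_J(\dd)=\frac1T\int\psi\Big(\frac tT\Big)\frac1{(2\pi i)^2}\iint_{(2),(2)}\tilde\Upsilon(\xi)\tilde\Upsilon(\eta)X^{\xi+\eta}\prod_{j=1}^\ell G_j\,d\xi\,d\eta\,dt.
\]
Here $G_j$ is part of the sum $G$ for $(A_j)_\xi,(B_j)_\eta,M_j,N_j$. It consists of the terms with $h_j\ne0$ if $j\in J$, and of those with $h_j=0$ otherwise.

Truncate both integrals at height $T^{\epsilon/2}$, replace $G$ by $G^*$, and move the segments to real part $2C/L$. No pole is crossed, and the errors are negligible by the rapid decay of $\tilde\Upsilon$. On the new segments each $\sqrt{M_jN_j}\,G_j$ is $\ll T^\delta$. Inserting Lemma 1 thus costs $O(T^{-\epsilon/4}/q)$. We then extend the segments to full lines, at negligible cost.

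Finally, $\cB(A_w,B_{-w};M,N)=(N/M)^w\cB(A,B;M,N)$. Taking $w=\eta$ shows that the product of the main terms depends only on $s=\xi+\eta$, and is the one stated. The lemma follows since $\frac1{2\pi i}\int\tilde\Upsilon(\xi)\tilde\Upsilon(s-\xi)\,d\xi=\widetilde{\Upsilon^2}(s)$.
\end{proof}

At most $d_k(q)^2$ directions have a given $q$, and admissible ones have $q\le T^k$. So the errors in Lemma 2 add up to $O(T^{-\epsilon/5})$ over all admissible directions.

\section{Local considerations}

In this section we prove Theorem 2. Regard the elements of $A_j'$ and $B_j'$ as independent variables with real parts at least $-1/20$, and let $\Re z\ge-1/4$. The series \eqref{eq:Bz} has an Euler product. In the factor at $p$, the terms with $m_1\cdots m_\ell=p^e$, $e\ge2$, contribute $\ll e^{2k}p^{-13e/20}$. The terms with $e=1$ have $m_i=n_j=p$ for some $i,j$, and carry the factor $p^{-z}$ exactly when $i\ne j$. Hence
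\begin{equation}\label{eq:euler}
\cB_z=\mathcal A_z\prod_j\prod_{a\in A_j',\,b\in B_j'}\zeta(1+a+b)\prod_{i\ne j}\prod_{a\in A_i',\,b\in B_j'}\zeta(1+z+a+b),
\end{equation}
where $\mathcal A_z$ is holomorphic and bounded. It equals $\mathfrak a_k$ when all the variables vanish.

Writing $m_j=\kappa_jM_j$ and $n_j=\kappa_jN_j$, as in [CK, \S7], we get
\[
\cB_z=\sum_\dd q^{-1-z}\prod_j\cB(A_j',B_j';M_j,N_j)
\]
for large real parts. By \eqref{eq:Bbound} and continuation, this holds for our shifts when $\Re z=1$. Since $M_jN_j\mid q$, every direction with $q\le2Q$ is admissible. The first formula of Theorem 2 now follows from Lemma 2 and Mellin inversion.

For the second formula we space the shifts. With negligible error we may restrict to $|\Im s|,|\Im z|\le T^{\epsilon'}/4$. For $a\in A_i'$ and $b\in B_j'$, the number $a+b$ is an element of $A_i\cup B_i^-$, minus an element of $A_j\cup B_j^-$, plus $0$ or $\pm s$. So when we move the $z$-segment to $\Re z=-1/4$, we cross only the pole of $\tilde\Upsilon$ at $0$. Its residue is $\sum^J\cZ_{U,V}$, and the horizontal segments are negligible.

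On the new segment the last product in \eqref{eq:euler} is $\ll T^{\epsilon/8}$ by the convexity bound, the other factors are $\ll T^\delta$, and $|Q^z|\le T^{-\epsilon/4}$. Restoring the full $s$-line in the residue completes the proof. \qed

\section{Summing over directions}

From now on $\ell=k$ and the shifts are small. Put $a_j=L\alpha_j$, $b_j=L\beta_j$ and $X=T^\rho$. For a non-negative matrix $x$, let $x^\circ$ be its off-diagonal part, and let
\[
|x|=\sum_{i,j}x_{ij},\qquad E(x)=\exp\Big(-\sum_{i,j}x_{ij}(a_i+b_j)\Big).
\]
For a region $\Omega$ put $\widehat\Omega=\{x:x^\circ\in\Omega,\ 0\le x_{jj}\le\omega_j(x)\text{ for all }j\}$.

\begin{lemma}
Uniformly in the shifts and in $X$, we have
\[
\cO_J(\Omega)=\mathfrak a_kL^{k^2}\Big((-1)^{|J|}\int E(x)\,dx+O(\epsilon)+o(1)\Big),
\]
where the integral is over $x\ge0$ with $x^\circ\in\Omega$, $|x|\le\rho$, and $x_{jj}\ge\omega_j(x)$ for $j\in J$. Consequently
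\begin{equation}\label{eq:vol}
\cO(\Omega)=\mathfrak a_kL^{k^2}\Big(\int_{\widehat\Omega,\ |x|\le\rho}E(x)\,dx+O(\epsilon)+o(1)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $M_j=T^{u_j}$, $N_j=T^{v_j}$ and $\gamma_j=\alpha_j+\beta_j+s$. The expression inside the brackets in Lemma 2 is
\[
\prod_jM_j^{-\alpha_j-s}N_j^{-\beta_j}\prod_{j\notin J}\zeta(1+\gamma_j)\prod_{j\in J}\Big(\frac{t_0}{M_jN_j}\Big)^{-\gamma_j}\zeta(1-\gamma_j).
\]
The range $|s|>1$ contributes $O(1)$. For $s=\sigma/L$ with $|\sigma|\le L$, each zeta factor and $\widetilde{\Upsilon^2}(s)$ is $\ll L/|\sigma|$. By dominated convergence the bracket is $L^k(f(u,v)+o(1))$, uniformly, where $f(u,v)$ is
\[
\frac{(-1)^{|J|}}{2\pi i}\int_{(4C)}e^{\rho\sigma}\prod_j\frac{e^{-u_j(a_j+\sigma)-v_jb_j}}{a_j+b_j+\sigma}\prod_{j\in J}e^{-(1-u_j-v_j)(a_j+b_j+\sigma)}\frac{d\sigma}\sigma.
\]
This is jointly continuous in $u,v,a,b,\rho$. By Perron's formula,
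\[
f(u,v)=(-1)^{|J|}\int\exp\Big(-\sum_j\big((u_j+x_{jj})a_j+(v_j+x_{jj})b_j\big)\Big)\prod_jdx_{jj},
\]
taken over $x_{jj}\ge0$ with $\sum(u_j+x_{jj})\le\rho$ and $x_{jj}\ge1-u_j-v_j$ for $j\in J$.

Let $\mu_T$ be the measure that gives mass $L^{-k(k-1)}/q$ to the point $(x(\dd),u,v)$, for every direction $\dd$. Consider its Laplace transform at positive arguments $s_{ij},y_i,z_j$, dual to $x_{ij},u_i,v_j$. This is an Euler product, and the directions with $q=p$ are given by $M_i=N_j=p$ with $i\ne j$. So it equals
\[
L^{-k(k-1)}\prod_{i\ne j}\zeta\Big(1+\frac{s_{ij}+y_i+z_j}L\Big)
\]
times a uniformly convergent product, which tends to
\[
\prod_p\Big(1-\frac1p\Big)^{k(k-1)}\sum_{\dd:\,q\mid p^\infty}\frac1q.
\]
The substitution $m_j=\kappa_jM_j$, $n_j=\kappa_jN_j$ shows that the last sum is $(1-1/p)^k\sum_ed_k(p^e)^2p^{-e}$. Thus the transform tends to $\mathfrak a_k\prod_{i\ne j}(s_{ij}+y_i+z_j)^{-1}$.

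By the continuity theorem for Laplace transforms, $\mu_T$ converges vaguely to $\mathfrak a_k$ times Lebesgue measure in $x^\circ$, carried by the set on which $u$ and $v$ are the row and column sums of $x^\circ$. The boundary of the set over which we integrate $f$ is null for this measure. Admissibility removes only the $x^\circ$ with some $\omega_j<3\epsilon$, which have measure $O(\epsilon)$. This proves the first formula, and uniformity follows from the continuity of $f$. Summing over $J$ gives \eqref{eq:vol} by inclusion--exclusion.
\end{proof}

The proof also applies to the truncations in Theorem 3(a), since these are linear conditions on $u$ and $v$.

\section{Cyclic Dyck paths}

The link between \eqref{eq:vol} and the recipe is the following identity, in which $s_\lambda$ is a Schur polynomial in $k$ variables. In this section all matrices have non-negative integer entries.

\begin{theorem}
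For every integer $n\ge1$,
\[
\sum_{H(x)\le n}\ \prod_{i,j}(y_iz_j)^{x_{ij}}=\sum_{\lambda_1\le n}s_\lambda(y)s_\lambda(z).
\]
\end{theorem}

Other lattice point formulae for the right side are known; see [KRRR]. We need one in which the diagonal entries are constrained exactly as in $\widehat\Omega$. Our paths are the simplices of the Dyck path triangulation of [CPS], and the first half of the proof of Lemma 4 is essentially their result that this triangulation is regular. The plan of combining an inequality from leading terms with a single enumeration follows Soll and Welker [SW]. They studied a closely related squarefree problem for minors, whose enumeration was completed in [RS]. Lemma 6 uses oscillating tableaux in the manner of Sundaram [S].

\subsection{Some lemmas}

\begin{lemma}
Each coefficient on the left of Theorem 4 is at least the corresponding coefficient on the right.
\end{lemma}

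\begin{lemma}
The matrices with $H(x)\le n$ are in bijection with the sequences of partitions
\[
\emptyset=\mu^0\subset\lambda^1\supset\mu^1\subset\dots\subset\lambda^k\supset\mu^k
\]
in which neighbours differ by horizontal strips, all parts are at most $n$, and all columns of $\mu^k$ have even length.
\end{lemma}

\begin{lemma}
The number of these sequences is $\int_{U(n)}|\det(1+g)|^{2k}\,dg$.
\end{lemma}

\subsection{Proof of Theorem 4}
By the dual Cauchy identity and orthogonality of characters, the integral in Lemma 6 is $\sum_{\lambda_1\le n}s_\lambda(1,\dots,1)^2$. So the two sides of Theorem 4 have the same sum of coefficients. By Lemma 4 they are equal. \qed

\subsection{Proof of Lemma 4}
Let $d_{ij}\in\{0,\dots,k-1\}$ be the residue of $j-i$. Order matrices lexicographically by the additive key
\[
\Big(\sum d_{ij}x_{ij},\ -\sum d_{ij}^2x_{ij}\Big).
\]
We claim that a matrix $x$ supported on a Dyck path has a strictly larger key than any other matrix $x'$ with the same row and column sums.

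Let the path be at $c$. Index the rows by $c-k<i\le c$ and the columns by $c\le j<c+k$. Then $d_{ij}\le j-i$, with equality on the support of $x$, and $\sum(j-i)x'_{ij}$ depends only on the row and column sums. So $x$ maximizes the first entry of the key. If $x'$ does too, then $d_{ij}=j-i$ on its support.

If $x'_{ij}$ and $x'_{i'j'}$ are positive with $i<i'$ and $j>j'$, move one unit from each to $(i,j')$ and $(i',j)$. This lowers $\sum(j-i)^2x'_{ij}$ by $2(i'-i)(j-j')$. Hence a minimizer of this sum is supported on a path. Only one matrix with the given row and column sums is supported on a path, because the sums determine its entries successively from the first corner. That matrix is $x$, and the claim follows.

Let $\mathcal I\subset\mathbb C[Z_{ij}]$ be the ideal generated by the coefficients of $(\sum y_iZ_{ij}z_j)^{n+1}$, as a polynomial in $y,z$. Each generator is a positive combination of all the monomials of degree $n+1$ with given row and column sums. If $H(x)>n$, then $Z^x$ is divisible by a monomial of degree $n+1$ supported on a Dyck path. By the claim, $Z^x$ is congruent modulo $\mathcal I$ to a combination of monomials with the same sums and smaller key. Therefore the monomials with $H(x)\le n$ span each weight space of $\mathbb C[Z]/\mathcal I$.

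By Cauchy's identity, $\mathbb C[Z]=\bigoplus_\lambda S_\lambda\mathbb C^k\otimes S_\lambda\mathbb C^k$ as a representation of $GL_k\times GL_k$. The generators span the summand with $\lambda=(n+1)$. By Pieri's rule, every constituent of $\mathcal I$ has $\lambda_1>n$. So $\mathbb C[Z]/\mathcal I$ contains every summand with $\lambda_1\le n$. Comparing the dimensions of weight spaces proves the lemma. \qed

\subsection{Proof of Lemma 5}
Let $S$ be the symmetric matrix with zero diagonal and $S_{ij}=x_{ij}$ for $1\le j<i\le k$. Define a $k\times2k$ array $W$ by putting, for $1\le i,j\le k$,
\[
W_{ij}=x_{ij}\ \ (i\le j),\qquad W_{ij}=0\ \ (i>j),\qquad W_{i,k+j}=S_{ij}.
\]
Let $H_c$ be the largest sum of $W$ along a path from $(1,c)$ to $(c,2k)$. We first show that
\begin{equation}\label{eq:unfold}
H(x)=\max_{1\le c\le k}H_c.
\end{equation}

Give the point $(i,j)$ the weight $x_{ij}$ if $0\le j-i<k$, and the weight $0$ if it lies on the line $\Lambda:j-i=k$. A \emph{loop} is an infinite path in the band $0\le j-i\le k$ that is invariant under translation by $(k,k)$ and meets $\Lambda$. Its weight is the sum over one period.

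A Dyck path at $c$, followed by $(c,c+k)$, is a period of a loop of the same weight. Conversely, take a period of a loop ending at $(c,c+k)$. Replacing each other point $(d,d+k)$ of it by $(d+1,d+k-1)$ does not lower the weight, and leaves a Dyck path at $c$ followed by $(c,c+k)$. So $H(x)$ is the largest weight of a loop.

A loop enters row $1$ at a point $(1,c)$ with $1\le c\le k$. Thus loops correspond to paths in the band from $(1,c)$ to $(k,c+k)$ that meet $\Lambda$, and on these paths the weights are the entries of $W$. Apply the reflection $(i,k+j)\mapsto(j,k+i)$ to the part after a meeting point. Since $S$ is symmetric, we get a path to $(c,2k)$ with the same sum. Conversely, a path from $(1,c)$ to $(c,2k)$ has $j\ge i$ throughout and must meet $\Lambda$. Reflecting its points beyond $\Lambda$ gives a path in the band to $(k,c+k)$ with the same sum. This proves \eqref{eq:unfold}.

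Let $w_j$ be the weakly increasing word with $W_{ij}$ copies of the letter $i$. Let $P_c$ and $P_c'$ be the insertion tableaux of $w_c\cdots w_{2k}$ and $w_{c+1}\cdots w_{2k}$, with all letters greater than $c$ erased. Let $\lambda^c$ and $\mu^c$ be their shapes. We use four standard facts [F, Chapters 1--5].
\begin{enumerate}
\item The map $S\mapsto P_k'$ is a bijection from symmetric matrices with zero diagonal to tableaux in the letters $1,\dots,k$ with even columns.
\item In the plactic monoid, $P_c=w_c\cdot P_c'$. For fixed $\mu^c$, and letters $1,\dots,c$, this multiplication is a bijection from pairs $(w_c,P_c')$ to tableaux whose shape exceeds $\mu^c$ by a horizontal strip.
\item The tableau $P_{c-1}'$ is $P_c$ with the letter $c$ erased.
\item The first row of $P_c$ has the length of a longest weakly increasing subword, which is $H_c$.
\end{enumerate}
So $x$ gives a sequence of the required kind, apart from the bound on the parts. Conversely, given a sequence, start from $P_0'=\emptyset$. By (3), $P_{c-1}'$ and $\lambda^c$ determine $P_c$. By (2), $P_c$ and $\mu^c$ determine $w_c$ and $P_c'$. At the end, (1) determines $S$. The correspondence is therefore a bijection. By (4) and \eqref{eq:unfold}, we have $H(x)\le n$ exactly when all parts are at most $n$. \qed

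\subsection{Proof of Lemma 6}
Conjugate all the partitions. They now have at most $n$ parts, the strips are vertical, and $\mu^k$ has even parts. Put
\[
\Delta_\mu=\det\big(\sin((\mu_i+n+1-i)\theta_j)\big)_{i,j\le n},
\]
and define $\Delta'_\lambda$ in the same way with $\lambda_i+n+\frac12-i$. Let $\Theta=\prod_j2\cos(\theta_j/2)$. We have
\[
2\cos(\theta/2)\sin(l\theta)=\sin((l+\tfrac12)\theta)+\sin((l-\tfrac12)\theta).
\]
Expanding by rows gives
\[
\Theta\Delta_\mu=\sum_{\lambda\supset\mu}\Delta_\lambda',\qquad\Theta\Delta'_\lambda=\sum_{\mu\subset\lambda}\Delta_\mu,
\]
where $\lambda/\mu$ is a vertical strip. The terms that are not partitions have two equal rows or a zero row, and vanish.

Hence $\Theta^{2k}=\sum_\mu c_\mu\Delta_\mu/\Delta_\emptyset$, where $c_\mu$ counts the sequences ending at $\mu$, with no parity condition. Now $\Delta_\mu/\Delta_\emptyset$ is the character of $USp(2n)$ with highest weight $\mu$. By the Cartan--Helgason theorem [GW, \S12.3], its average over the subgroup $U(n)$ is $1$ if all parts of $\mu$ are even, and $0$ otherwise. Since $\Theta^2=|\det(1+g)|^2$ for $g\in U(n)$ with eigenvalues $e^{i\theta_j}$, the lemma follows. \qed

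\section{Proof of Theorem 1}

A Dyck path at $c$ can meet the diagonal only at $(c,c)$, and it then consists of the whole of column $c$ and row $c$. So $H(x)\le1$ if and only if $H(x^\circ)\le1$ and $x_{jj}\le\omega_j(x)$ for all $j$. In other words, $\widehat{\Omega^*}=\{H\le1\}$. By \eqref{eq:vol} it remains to prove that
\begin{equation}\label{eq:rec}
\cR_{A,B}(T;X)=\mathfrak a_kL^{k^2}\Big(\int_{H(x)\le1,\ |x|\le\rho}E(x)\,dx+o(1)\Big).
\end{equation}

The formula for averages of unitary characteristic polynomials [BG] states that
\[
\sum_{\lambda_1\le n}s_\lambda(y)s_\lambda(z)=\sum_{|U|=|V|}\prod_{i\in U}y_i^n\prod_{j\in V}z_j^n\prod_{y',z'}(1-y'z')^{-1}.
\]
Here $U,V\subset\{1,\dots,k\}$. The variable $y'$ runs over the $y_i$ with $i\notin U$ and the $z_j^{-1}$ with $j\in V$, and $z'$ runs over the $z_j$ with $j\notin V$ and the $y_i^{-1}$ with $i\in U$. Put $y_i=e^{-a_i/n}$ and $z_j=e^{-b_j/n}$ in Theorem 4, divide by $n^{k^2}$, and let $n\to\infty$. This gives
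\begin{equation}\label{eq:Phi}
\Phi(a,b):=\int_{H(x)\le1}E(x)\,dx=\sum_{|U|=|V|}e^{-\sum_Ua_i-\sum_Vb_j}\prod_{a',b'}\frac1{a'+b'},
\end{equation}
where $a'$ and $b'$ run over the correspondingly swapped sets.

To prove \eqref{eq:rec} we space the shifts and put $s=\sigma/L$. By \eqref{eq:euler} at $z=0$,
\[
L^{-k^2}\sum\cZ_{U,V}=\mathfrak a_k\Phi(a_1+\sigma,\dots,a_k+\sigma,b)+o(1)
\]
for bounded $\sigma$. Each $\cZ_{U,V}$ has at least one zeta factor that involves $s$. So the left side is $\ll1/|\sigma|$ for $|\sigma|\le L$, and is $\ll|s|^{k^2}/L$ for $|s|>1$. Dominated convergence and Perron's formula now give \eqref{eq:rec}. \qed

\medskip
We have $|x|\le k$ whenever $H(x)\le1$. By Lemmas 5 and 6 and the evaluation of the unitary moments in [KS], this polytope has volume $\prod_{j<k}j!/(j+k)!$. This gives the special case stated after Theorem 1.

As an example take $k=3$, zero shifts and $X\ge T^3$. The integral in \eqref{eq:vol} is $\int_\Omega\omega_1\omega_2\omega_3\,dx^\circ$, and $\Omega^*$ is given by
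\[
|x^\circ|\le1+\min(x_{12},x_{23},x_{31}).
\]
By Dirichlet's integral, the simplex $|x^\circ|\le1$ contributes $38/9!$. The rest of $\Omega^*$ is a simplex with apex $x_{12}=x_{23}=x_{31}=\frac12$, and contributes $4/9!$. The total is $42/9!$. If all admissible directions are kept, the part with $|x^\circ|>1$ contributes $\frac{71}8/9!$, and $42$ is replaced by $46.875$.

\section{Multiplicities}

\subsection{Proof of Theorem 3}
For (a) we show that the limit of $\cO^\theta$ is incompatible with the functional equation. Let $\Omega$ be the region given by the truncation. Let $r$ and $r'$ be the vectors of row and column sums of $x$. By \eqref{eq:vol},
\[
L^{-k^2}\cO^\theta=\mathfrak a_k\Psi(a,b)+O(\epsilon)+o(1),\qquad\Psi(a,b)=\int e^{-a\cdot r-b\cdot r'}d\nu,
\]
where $\nu$ is the image of Lebesgue measure on $\widehat\Omega$, averaged over the permutations of $r'$. If (a) is false, then
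\begin{equation}\label{eq:false}
L^{-k^2}I_{A,B}(T;X)\to\mathfrak a_k\Psi(a,b)\qquad\text{for all }a,b\in(i\mathbb R)^k.
\end{equation}

Since $X=T^{k+1/2}$, moving the Mellin integral far to the left shows that the two Dirichlet polynomials in \eqref{eq:I} differ negligibly from the products of zeta-functions. By \eqref{eq:false} and H\"older's inequality, the modulus of the product of all $2k$ zeta-functions has mean $\ll L^{k^2}$. Apply the functional equation to the factors with shifts $\alpha_i$ and $\beta_j$. It replaces these shifts by $-\beta_j$ and $-\alpha_i$, and introduces the factor
\[
\chi(\tfrac12+it+\alpha_i)\chi(\tfrac12-it+\beta_j)=e^{-a_i-b_j}(1+O(1/L)).
\]
By \eqref{eq:false} and uniqueness of Fourier transforms, $\nu$ is invariant under every map
\[
\iota_{ij}:(r_i,r_j')\mapsto(1-r_j',1-r_i).
\]

Let $\nu^*$ be the image of Lebesgue measure on $\{H\le1\}$. For every region, the map $x_{jj}\mapsto\omega_j-x_{jj}$ preserves $\widehat\Omega$ and induces $\iota_{jj}$. By \eqref{eq:Phi}, $\nu^*$ is also invariant under permutations of $r'$. So $\nu-\nu^*$ is invariant under all the $\iota_{ij}$. It vanishes near the origin, because both polytopes contain all small $x\ge0$.

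Suppose first that $\theta<1$, or that we use the second truncation. Then the off-diagonal entries in $\widehat\Omega$ are bounded away from $1$. Consider a small neighbourhood of $\iota_{11}(0)$. A pairing that matches $\alpha_1$ with $\beta_1$ gives the measure $\nu^*$ there, by invariance under $\iota_{11}$. Any other pairing gives $0$, since it would need an off-diagonal entry close to $1$. Thus $\nu=\nu^*/k\ne\nu^*$ on this neighbourhood, a contradiction.

In the remaining case all admissible directions are kept. Then $\nu\ge\nu^*$, with equality on $\{\sum r_i<1\}$. Consider the matrix whose only non-zero entries are $x_{12}=x_{13}=x_{23}=\frac12$. It lies in the full-dimensional convex polytope $\widehat\Omega$. Since $k\ge3$, the three entries lie on a Dyck path at $2$, so $H(x)=\frac32$. Hence the point
\[
r=(1,\tfrac12,0,\dots,0),\qquad r'=(0,\tfrac12,1,0,\dots,0)
\]
is in the support of $\nu-\nu^*$. Its image under $\iota_{13}$ has $\sum r_i=\frac12$. This contradiction proves (a).

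For (b), note that $|x^\circ|+\sum\omega_j=k-|x^\circ|$. By Lemma 3 and the argument for \eqref{eq:rec}, the supposed formula would give
\[
\frac w{k!}\int_\Omega(\rho-k+|x^\circ|)^k\,dx^\circ=\frac{(\rho-k)^{k^2}}{(k^2)!}
\]
for $\rho=k$ and $\rho=k+\frac12$. The first case forces $w=0$ or $\Omega$ to be null, and then the second fails. \qed

\subsection{Which regions give the recipe?}
The region $\Omega^*$ depends on a cyclic ordering of the pairs, but the density of the directions it keeps, for given sizes of the $M_j$ and $N_j$, is forced. Indeed, let $u,v$ be the row and column sums of $x^\circ$. Then
\[
\prod_j(a_j+b_j)\int_{\widehat\Omega}E(x)\,dx=\int_\Omega e^{-a\cdot u-b\cdot v}\prod_j\big(1-e^{-\omega_j(a_j+b_j)}\big)\,dx^\circ.
\]
The right side is the transform of a signed sum of $2^k$ measures. Only one of them, the distribution of $(u,v)$ on $\Omega$, meets the set where all $u_j+v_j<1$. So Theorem 1 holds for a region if and only if $(u,v)$ has the same distribution on it as on $\Omega^*$.

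\subsection{How should the pairings be weighted?}
Suppose that the shifts are as in Theorem 2, and that all $2k$ elements of $A\cup B^-$ are at least $T^{\epsilon'}$ apart. A given $j$-swap arises from $j!\,(k-j)!$ of the $k!$ pairings. Theorem 2 therefore gives the complete recipe with a power saving:
\[
\cR_{A,B}(T;X)=\sum_{\text{pairings}}\sum_J\frac1{|J|!\,(k-|J|)!}\sum_\dd\Upsilon\Big(\frac qQ\Big)\cO_J(\dd)+O(T^{-\epsilon/10}).
\]
The weight depends on how many of the $h_j$ vanish. The constant weight of [CK] would instead multiply the $j$-swap terms by $\binom kj^{-1}$.

\subsection{Conclusion}
For every $k$, the admissible directions satisfying \eqref{eq:dyck} pick out a part of the mean value \eqref{eq:I} that agrees with the recipe to leading order. This suggests replacing Conjecture 1 of [CK] by
\[
I_{A,B}(T;X)=\cO(\Omega^*)+o(L^{k^2}),
\]
with $\epsilon\to0$ slowly. By Theorem 1 this is equivalent to the leading order of the recipe, and we have not proved it for any $k\ge3$. For small shifts we have matched the full recipe only to leading order. Theorem 2 also omits partitions in which some $A_j$ and $B_j$ both have at least two elements; these would require Lemma 1 for twisted fourth and higher moments.

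\end{document}
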